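\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\sI}{\mathfrak{I}}
\newcommand{\sT}{\mathfrak{T}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A short proof of the FLLN for spatially dense epidemics]{A short proof of the law of large numbers for spatially dense epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the functional law of large numbers of Pang and Pardoux for a stochastic SIR epidemic with many locations, many individuals per location, and a random infectivity that depends on the age of infection. At any time, the infection ages at a location are monotone in the order of infection. A law of large numbers along monotone sequences therefore replaces each infectivity function by its mean, uniformly in time and age, however the infection times depend on these functions. What remains is a small perturbation of Diekmann's integral equation, to which Gronwall's lemma applies. No tightness criterion, coupling, or limit theorem in Skorohod space is used. The proof needs less regularity of the infectivity than the original one and gives a stronger mode of convergence.
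\end{abstract}

\maketitle

\section{Introduction}

Epidemic models in which infectivity varies with the time since infection go back to Kermack and McKendrick \cite{KM}. Spatial versions were introduced by Diekmann \cite{D} and Thieme \cite{T}. For a homogeneous population, the deterministic equations were obtained as a functional law of large numbers (FLLN) for an individual-based model with random infectivity functions in \cite{FPP1}, and the infection ages were included in \cite{PP1}. Pang and Pardoux \cite[Theorem 2.1]{PP} then proved an FLLN for a spatial model in which both the number of locations and the population of each location grow. The convergence holds in $L^1$ with respect to space, locally uniformly in time and infection age.

Two methods have been used for such results. The first, that of \cite{FPP1,PP1,PP}, splits each process into several error terms and estimates the increments of each term in order to apply a convergence criterion for c\`adl\`ag processes. In \cite{PP} this is done in both time and age, and it occupies Sections 4--6. The second and shorter method is that of Forien, Pang and Pardoux \cite{FPP2}. It couples the individuals with independent solutions of a McKean--Vlasov equation, and then appeals to Rao's law of large numbers for i.i.d.\ c\`adl\`ag processes \cite{Rao}. Pang, Pardoux and Velleret \cite{PPV} adapted the coupling to random graphs, with weak convergence of measures as the conclusion. See also \cite{KP,DIKR} for other spatial and multitype models. In the setting of \cite{PP}, a coupling would still leave a uniform law of large numbers to be proved: the coupled processes have two parameters, and their laws vary with the location and the initial age.

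In this paper we prove the theorem of \cite{PP} by a more direct argument, which uses neither increment estimates nor an auxiliary particle system. The main difficulty is that the infection times depend on the infectivity functions of the individuals infected earlier. We avoid it by taking a supremum over all possible infection times. If the individuals at a location are listed in their order of infection, their ages at any given time form a monotone sequence. For bounded i.i.d.\ c\`adl\`ag functions $g_j$ with bounded support and mean $\bar g$, we show in Lemma \ref{lem-mono} that
\[
\E\sup_{u_1\ge\cdots\ge u_n}\bigg|\sum_{j=1}^n\big(g_j(u_j)-\bar g(u_j)\big)\bigg|=o(n).
\]
This one bound treats the force of infection and the age profile, for the initially and the newly infected individuals, at all times and ages. After that, the number of new infections approximately solves a single fixed point equation. The Lipschitz property of this equation gives existence, uniqueness and convergence.

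The ingredients have classical origins. The partition in the proof of Lemma \ref{lem-mono} is the kind used for Rao's theorem, which corresponds to constant sequences $(u_j)$, and for the bracketing theorems of Blum \cite{Bl} and DeHardt \cite{DH}. Indexing partial sums by the order of arrival is the idea behind the sequential empirical process in the work of Krichagina and Puhalskii \cite{KrP} on infinite-server queues. Lemma \ref{lem-polya} is P\'olya's argument for uniform convergence of distribution functions. The fixed point equation is that of \cite{D,T}, written for the cumulative incidence. A reduction to a perturbed scalar equation, through Sellke's construction \cite{Se} and the Glivenko--Cantelli theorem, is used in \cite{IKGR} for a non-spatial model with exponential infectious periods. Our contribution is to use monotone sequences to bring random infectivity and infection ages within such an argument. Apart from basic measure theory, we rely only on Doob's $L^2$ inequality, the isometry for compensated Poisson integrals, Banach's fixed point theorem and Gronwall's lemma.

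\subsection{Organization of the paper}
Section \ref{sec-model} recalls the model and states the FLLN. Section \ref{sec-prelim} contains two lemmas that do not involve the epidemic. In Section \ref{sec-S} we solve the limiting equations and prove the convergence of the susceptible process. The other processes are treated in Section \ref{sec-rest}.

\subsection{Notation}
The norm of $L^1([0,1])$ is denoted by $\|\cdot\|_1$, and the space variable $x$ is often omitted. A sequence of random functions $X^N(x)$ is called \emph{negligible} if $\E\|X^N\|_1\to0$ as $N\to\infty$. An \emph{interval} may be unbounded, may or may not contain its end points, and may be a single point or empty. A \emph{step function} is a finite linear combination of indicators of intervals. Stieltjes integrals $\int_0^t$ are over $(0,t]$. The probability space is complete and all given functions are measurable, so the suprema below raise no measurability issue.

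\section{Model and FLLN}\label{sec-model}

\subsection{Model Description}
The model is that of \cite{PP}. There are $N$ individuals and $K=K^N$ locations, and location $k$ has a fixed population $B^N_k$. We set $m=N/K$ and assume that $m\to\infty$. Location $k$ is represented by a cell $\mathtt I_k$ of a partition of $[0,1]$ into $K$ sets of measure $1/K$.

Let $\lambda_{j,k}$, for $j\in\mathbb Z\setminus\{0\}$ and $1\le k\le K$, be i.i.d.\ copies of a nonnegative random c\`adl\`ag function $\lambda$ on $\R$ that vanishes on $(-\infty,0)$. The infected period is $\eta=\sup\{t>0:\lambda(t)>0\}$, with $\sup\emptyset=0$, and $\eta_{j,k}$ is defined in the same way from $\lambda_{j,k}$. Let $F$ be the distribution function of $\eta$, and write $F^c=1-F$ and $\bar\lambda(t)=\E[\lambda(t)]$.

At time $0$, location $k$ contains $S^N_k(0)$ susceptible individuals. The others, some of whom may have recovered, carry the labels $-1,-2,\dots$ and were infected at times $\tau_{-1,k},\tau_{-2,k},\dots<0$. This finite sequence of times, including its length, is independent of $(\lambda_{-j,k})_{j\ge1}$. Sorting the labels by infection time therefore leaves $(\lambda_{-j,k})_{j\ge1}$ i.i.d., and we may assume that
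\[
0>\tau_{-1,k}\ge\tau_{-2,k}\ge\cdots.
\]
For $a\in[0,\infty]$, let $\sT^N_k(0,a)$ be the number of these times in $[-a,0)$.

Let $A^N_k(t)$ count the infections at location $k$ during $(0,t]$. The $j$-th of them occurs at time $\tau_{j,k}$, and the individual concerned receives the function $\lambda_{j,k}$. The dynamics are
\begin{equation}\label{eq-model}
\begin{gathered}
S^N_k(t)=S^N_k(0)-A^N_k(t),\qquad \mfF^N_k(t)=\sum_j\lambda_{j,k}(t-\tau_{j,k}),\\
\Upsilon^N_k(t)=\frac{S^N_k(t)}{B^N_k}\,\frac1K\sum_{k'=1}^K\beta^N_{k,k'}\mfF^N_{k'}(t),\qquad
A^N_k(t)=\int_0^t\!\!\int_0^\infty\bone_{u\le\Upsilon^N_k(s^-)}\,Q_k(ds,du).
\end{gathered}
\end{equation}
Here $\sum_j$ runs over the labels, of both signs, of the individuals who are ever infected, and $\beta^N_{k,k'}\ge0$. The $Q_k$ are independent standard Poisson random measures on $\R_+^2$, independent of the initial data and of the infectivity functions. There are at most $N$ infections, so \eqref{eq-model} is solved one infection at a time.

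The number of individuals who are infected at time $t$, with infection age at most $a\in[0,\infty]$, is
\begin{equation}\label{eq-sIN}
\sI^N_k(t,a)=\sum_{j:\,\tau_{j,k}\in J_{t,a}}\bone_{[0,\eta_{j,k})}(t-\tau_{j,k}).
\end{equation}
Here $J_{t,a}=(t-a,t]$, with the left end point added when $t<a<\infty$. This matches the conventions of \cite{PP}, and the end point plays no role below. Finally, $I^N_k(t)=\sI^N_k(t,\infty)$ and $R^N_k(t)=B^N_k-S^N_k(t)-I^N_k(t)$.

\subsection{FLLN}
For each of the above quantities $X^N_k$, we write $\bar X^N(\cdot,x)=X^N_k(\cdot)/m$ for $x\in\mathtt I_k$. We also write $\beta^N(x,y)=\beta^N_{k,k'}$ for $(x,y)\in\mathtt I_k\times\mathtt I_{k'}$.

\begin{assumption}\label{as-init}
There are constants $0<c_B<C_B$ and a function $\bar B$ such that $\bar B^N$ and $\bar B$ take values in $[c_B,C_B]$, and $\bar B^N\to\bar B$ uniformly. There are deterministic nonnegative functions $\bar S(0,x)$ and $\bar\sT(0,a,x)$ such that $\bar\sT(0,\cdot,x)$ is the continuous distribution function of a finite measure on $(0,\infty)$ and, for each $a\in[0,\infty]$,
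\[
\|\bar S^N(0,\cdot)-\bar S(0,\cdot)\|_1+\|\bar\sT^N(0,a,\cdot)-\bar\sT(0,a,\cdot)\|_1\to0\quad\text{in probability.}
\]
\end{assumption}

\begin{assumption}\label{as-beta}
There is a constant $C_\beta$ that bounds $\int_0^1\beta^N(x,y)dy$ and $\int_0^1\beta^N(y,x)dy$ for all $N$ and $x$. There is a function $\beta\ge0$ on $[0,1]^2$ such that, for every bounded measurable $\phi$,
\[
\bigg\|\int_0^1\big(\beta^N(\cdot,y)-\beta(\cdot,y)\big)\phi(y)dy\bigg\|_1\to0.
\]
\end{assumption}

\begin{assumption}\label{as-lambda}
There is a constant $\lambda^*$ such that, almost surely, $\sup_t\lambda(t)\le\lambda^*$ and $\eta<\infty$.
\end{assumption}

Passing to the limit gives, for almost every $x$,
\begin{equation}\label{eq-ae}
\bar S(0,x)+\bar\sT(0,\infty,x)=\bar B(x),\qquad \int_0^1\beta(x,y)dy\le C_\beta .
\end{equation}
We choose versions for which \eqref{eq-ae} holds for every $x$, which affects no statement in $L^1$. Since all the functions involved are bounded by $C_B$, the differences in Assumption \ref{as-init} are negligible. We put
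\[
\bar\sI(0,da,x)=F^c(a)\bar\sT(0,da,x),\qquad \bar R(0,x)=\bar B(x)-\bar S(0,x)-\bar\sI(0,\infty,x),
\]
and use the convention $0/0=0$.

\begin{theorem}\label{thm}
Under Assumptions \ref{as-init}, \ref{as-beta} and \ref{as-lambda}, the system
\begin{align}
\bar S(t,x)&=\bar S(0,x)-\int_0^t\bar\Upsilon(s,x)ds,\label{eq-S}\\
\bar\mfF(t,x)&=\int_0^\infty\frac{\bar\lambda(a+t)}{F^c(a)}\bar\sI(0,da,x)+\int_0^t\bar\lambda(t-s)\bar\Upsilon(s,x)ds,\label{eq-F}\\
\bar\Upsilon(t,x)&=\frac{\bar S(t,x)}{\bar B(x)}\int_0^1\beta(x,y)\bar\mfF(t,y)dy\label{eq-U}
\end{align}
has a unique solution $(\bar S,\bar\mfF)$ that is bounded on $[0,T]\times[0,1]$ for every $T$. Define
\begin{align}
\bar\sI(t,a,x)&=\int_0^{(a-t)^+}\frac{F^c(a'+t)}{F^c(a')}\bar\sI(0,da',x)+\int_{(t-a)^+}^tF^c(t-s)\bar\Upsilon(s,x)ds,\label{eq-I}\\
\bar R(t,x)&=\bar R(0,x)+\int_0^\infty\Big(1-\frac{F^c(a'+t)}{F^c(a')}\Big)\bar\sI(0,da',x)+\int_0^tF(t-s)\bar\Upsilon(s,x)ds,\label{eq-R}
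\end{align}
and $\bar I(t,x)=\bar\sI(t,\infty,x)$. Then, for every $T>0$, as $N\to\infty$,
\begin{equation}\label{eq-conv}
\E\int_0^1\sup_{t\le T,\ a\in[0,\infty]}\Big(|\bar S^N-\bar S|+|\bar\mfF^N-\bar\mfF|+|\bar\sI^N-\bar\sI|+|\bar I^N-\bar I|+|\bar R^N-\bar R|\Big)dx\to0 .
\end{equation}
In particular, the five processes converge in $L^1([0,1])$ in probability, locally uniformly in $t$ and uniformly in $a$. For each $x$, their limits are continuous in $(t,a)$. For $t>0$, the right derivative in age at $a=0$ is
\begin{equation}\label{eq-bdry}
\partial_a\bar\sI(t,0,x)=F^c(0)\,\bar\Upsilon(t,x).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 2.1]{PP}, whose hypotheses imply ours. We do not need $K^N\to\infty$, nor the convergence of $\bar R^N(0,\cdot)$. We also do not need $\lambda$ to consist of a bounded number of pieces with a deterministic modulus of continuity. The conclusion \eqref{eq-conv} is stronger, because the supremum is inside the integral and covers all ages.

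In \cite{PP}, identity \eqref{eq-bdry} is written with $F^c(0)=1$, which is the tacit assumption that $\lambda$ is almost surely not identically zero. It has to be read for $t>0$, since $\bar\sI(0,\cdot,x)$ is a datum that need not be differentiable.
\end{remark}

\section{Some technical preliminaries}\label{sec-prelim}

The first lemma is the law of large numbers along monotone sequences.

\begin{lemma}\label{lem-mono}
Let $g:\R\to[0,c]$ be a random c\`adl\`ag function that vanishes outside a bounded random interval. Let $\bar g(u)=\E[g(u)]$, and let $g_1,g_2,\dots$ be i.i.d.\ copies of $g$. Define
\[
Z_n=\sup\bigg|\sum_{j=l}^{l'}\big(g_j(u_j)-\bar g(u_j)\big)\bigg|,
\]
where the supremum is over $1\le l\le l'\le n$ and over all monotone real sequences $u_l,\dots,u_{l'}$. Then $\E[Z_n]=o(n)$. Moreover, $\bar g$ is a uniform limit of step functions.
\end{lemma}

\begin{proof}
Fix $\ep>0$, and call a nonempty interval $J$ \emph{good} if $\E[\sup_Jg-\inf_Jg]\le\ep$. By bounded convergence, $(-\infty,-L)$ and $(L,\infty)$ are good for large $L$. For the same reason, each $u\in\R$ has an $h>0$ such that $(u-h,u)$ and $[u,u+h)$ are good. By compactness of $[-L,L]$, finitely many good intervals cover $\R$. Subintervals of good intervals are good, so there is a deterministic partition of $\R$ into good intervals $J_1,\dots,J_p$. On each of them $\bar g$ varies by at most $\ep$, which proves the last assertion.

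Consider the centered random walks
\[
W_i^+(l)=\sum_{j=1}^l\Big(\sup_{J_i}g_j-\E\sup_{J_i}g\Big),\qquad
W_i^-(l)=\sum_{j=1}^l\Big(\inf_{J_i}g_j-\E\inf_{J_i}g\Big).
\]
For $u\in J_i$ we have
\[
\inf_{J_i}g_j-\E\inf_{J_i}g-\ep\ \le\ g_j(u)-\bar g(u)\ \le\ \sup_{J_i}g_j-\E\sup_{J_i}g+\ep .
\]
If $(u_j)$ is monotone, the indices $j$ with $u_j\in J_i$ are consecutive. Summing the above bounds over these indices gives an increment of $W_i^-$ on the left and of $W_i^+$ on the right, up to $\ep$ per index. Hence
\[
Z_n\le\ep n+2\sum_{i=1}^p\Big(\max_{l\le n}|W_i^+(l)|+\max_{l\le n}|W_i^-(l)|\Big).
\]
The steps of these walks have variance at most $c^2/4$, so by Doob's inequality each maximum has mean at most $c\sqrt n$. Thus $\E[Z_n]\le\ep n+4pc\sqrt n$, where $p$ does not depend on $n$.
\end{proof}

\begin{remark}
Monotonicity cannot be dropped. If $g=\bone_{[0,\eta)}$ with $\eta$ uniform on $(0,1)$, the choice $u_j=\eta_j/2$ gives a sum asymptotic to $n/4$.
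\end{remark}

\begin{lemma}\label{lem-polya}
Let $T\in(0,\infty]$. Let $G^N(s,x)$ be random and $G(s,x)$ be deterministic and bounded, both nondecreasing in $s\in[0,T]$, with $G(\cdot,x)$ continuous on $[0,T]$. If $G^N(s,\cdot)-G(s,\cdot)$ is negligible for each $s\in[0,T]$, then so is $\sup_{s\in[0,T]}|G^N(s,\cdot)-G(s,\cdot)|$.
\end{lemma}

\begin{proof}
For $0=s_0<\dots<s_q=T$, monotonicity gives
\[
\sup_{s\in[0,T]}|G^N(s)-G(s)|\le\sum_{i=0}^q|G^N(s_i)-G(s_i)|+\max_{i<q}\big(G(s_{i+1})-G(s_i)\big).
\]
The sum is negligible. Along partitions of the compact interval $[0,T]$ that become arbitrarily fine, the maximum tends to $0$ for each $x$ by uniform continuity. It therefore tends to $0$ in $L^1([0,1])$, by bounded convergence.
\end{proof}

\section{Proof of the Convergence of $\bar S^N(t,x)$}\label{sec-S}

We first write the limiting system as a fixed point equation for the cumulative incidence. We then show that $\bar A^N$ solves this equation up to negligible errors. Introduce the positive operators
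\[
H\phi(x)=\frac1{\bar B(x)}\int_0^1\beta(x,y)\phi(y)dy,\qquad
H^N\phi(x)=\frac1{\bar B^N(x)}\int_0^1\beta^N(x,y)\phi(y)dy,
\]
and set $C_H=C_\beta/c_B$. For bounded measurable $\phi$,
\begin{equation}\label{eq-H}
\sup_x|H\phi(x)|\le C_H\sup_x|\phi(x)|,\qquad \|H^N\phi\|_1\le C_H\|\phi\|_1,\qquad \|H^N\phi-H\phi\|_1\to0 .
\end{equation}
The first two bounds come from \eqref{eq-ae} and Assumption \ref{as-beta}. The convergence comes from
\[
H^N\phi-H\phi=\frac1{\bar B^N}\int_0^1(\beta^N-\beta)(\cdot,y)\phi(y)dy+\Big(\frac{\bar B}{\bar B^N}-1\Big)H\phi .
\]

By right-continuity, $\lambda$ vanishes on $[\eta,\infty)$. Hence $\bar\lambda(a+t)=0$ whenever $F^c(a)=0$, and the first term of \eqref{eq-F} equals
\[
\bar\mfF_0(t,x):=\int_0^\infty\bar\lambda(a+t)\bar\sT(0,da,x)\in[0,\lambda^*C_B].
\]
Let $A(t,x)$ be right-continuous and locally of bounded variation in $t$, with $A(0,x)=0$. We define
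\[
\mfF_A(t)=\bar\mfF_0(t)+\int_0^t\bar\lambda(t-s)A(ds),\qquad
L_A(t)=\int_0^t\mfF_A(s)ds,\qquad
\Phi(A)(t)=\bar S(0)\big(1-e^{-HL_A(t)}\big).
\]
By Fubini's theorem, $L_A(t)=\int_0^t\big(\bar\mfF_0(s)+\bar\lambda(t-s)A(s)\big)ds$. Therefore, for each $x$,
\begin{equation}\label{eq-Lip}
|L_A(t)-L_{A'}(t)|\le\lambda^*\int_0^t|A(s)-A'(s)|ds .
\end{equation}

\begin{lemma}\label{lem-limit}
The system \eqref{eq-S}--\eqref{eq-U} has a unique locally bounded solution. The function $\bar A=\bar S(0)-\bar S$ is continuous and nondecreasing in $t$, and it satisfies $\bar A=\Phi(\bar A)$ and $\bar\mfF=\mfF_{\bar A}$.
\end{lemma}

\begin{proof}
Let $(S,\mfF)$ be a locally bounded solution, and let $A=\bar S(0)-S$. Equation \eqref{eq-F} says that $\mfF=\mfF_A$. Equation \eqref{eq-S} is linear in $S$ and gives $S(t)=\bar S(0)e^{-HL_A(t)}$. Hence $A=\Phi(A)$.

Let $\mathcal A$ be the set of measurable functions $A:\R_+\times[0,1]\to[0,C_B]$ that are continuous and nondecreasing in $t$ and vanish at $t=0$. For $A\in\mathcal A$ we have $0\le\mfF_A\le2\lambda^*C_B$, so $\Phi(A)\in\mathcal A$. If $A\in\mathcal A$ is a fixed point, it is absolutely continuous in $t$ with derivative $(\bar S(0)-A)H\mfF_A$. In that case $(\bar S(0)-A,\mfF_A)$ is a bounded solution.

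For $\theta>0$, let $|A|_\theta=\sup_{t\le T,\,x}e^{-\theta t}|A(t,x)|$. If $HL_A\ge-b$ and $HL_{A'}\ge-b$ on $[0,T]\times[0,1]$, then \eqref{eq-H} and \eqref{eq-Lip} give
\[
|\Phi(A)-\Phi(A')|_\theta\le\theta^{-1}e^bC_BC_H\lambda^*\,|A-A'|_\theta .
\]
On $\mathcal A$ we may take $b=0$ and the supremum over all $t\ge0$. For large $\theta$, the map $\Phi$ is then a contraction of the complete space $\mathcal A$, which proves existence. For two locally bounded solutions and $T<\infty$, some finite $b$ is admissible, and taking $\theta$ large proves uniqueness.
\end{proof}

We now express the sums in \eqref{eq-model} and \eqref{eq-sIN} through the empirical measure of the infection times,
\[
\mu^N(ds,x)=\frac1m\sum_j\delta_{\tau_{j,k}}(ds),\qquad x\in\mathtt I_k .
\]
Let $\mu(ds,x)$ be the measure on $\R$ that equals $\bar A(ds,x)=\bar\Upsilon(s,x)ds$ on $[0,\infty)$, and equals the image of $\bar\sT(0,da,x)$ under $a\mapsto-a$ on $(-\infty,0)$. Both measures have mass at most $C_B$, and $\mu(\cdot,x)$ has no atoms.

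Let $g$ stand for either $\lambda$ or $\chi=\bone_{[0,\eta)}$, and let $g_{j,k}$ be the corresponding function of individual $(j,k)$. Both choices satisfy the hypotheses of Lemma \ref{lem-mono}, and $\bar\chi=F^c\bone_{[0,\infty)}$. For $t\ge0$, an interval $J$ and $x\in\mathtt I_k$, put
\[
Y^N_g(t,J,x)=\frac1m\sum_{j:\,\tau_{j,k}\in J}g_{j,k}(t-\tau_{j,k}),\qquad
Y_g(t,J,x)=\int_J\bar g(t-s)\mu(ds,x).
\]

\begin{lemma}\label{lem-Y}
Let $g$ be $\lambda$ or $\chi$.
\begin{itemize}
\item[(i)] The sequence $\sup_{t,J}\big|Y^N_g(t,J)-\int_J\bar g(t-s)\mu^N(ds)\big|$ is negligible.
\item[(ii)] Let $0\le T<\infty$, and suppose that $\sup_{s\le T}|\bar A^N(s)-\bar A(s)|$ is negligible, which is automatic when $T=0$. Then $\sup_{t\ge0,\,J\subset(-\infty,T]}|Y^N_g(t,J)-Y_g(t,J)|$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\in\mathtt I_k$ and $n=\lfloor C_Bm\rfloor$, so that $B^N_k\le n$. The positive labels $j$ with $\tau_{j,k}\in J$ are consecutive, and $u_j=t-\tau_{j,k}$ is monotone in $j$. The same is true of the negative labels. For every outcome and all $t$ and $J$, the difference is therefore at most $(Z_n'+Z_n'')/m$. Here $Z_n'$ and $Z_n''$ are the variables of Lemma \ref{lem-mono} built from $(g_{j,k})_{j\ge1}$ and $(g_{-j,k})_{j\ge1}$. The mean of this bound is $2\E[Z_n]/m$, which does not depend on $x$ and tends to $0$.

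(ii) We have
\[
d^N:=\sup_{J\subset(-\infty,T]}|\mu^N(J)-\mu(J)|\le2\sup_{a\in[0,\infty]}|\bar\sT^N(0,a)-\bar\sT(0,a)|+2\sup_{s\le T}|\bar A^N(s)-\bar A(s)| .
\]
So $d^N$ is negligible, by Lemma \ref{lem-polya} and the hypothesis. Given $\ep>0$, Lemma \ref{lem-mono} provides a step function $\sum_{i=1}^pc_i\bone_{J_i}$ that is uniformly within $\ep$ of $\bar g$. Each set $\{s\in J:t-s\in J_i\}$ is an interval. Hence, for all $t$ and all $J\subset(-\infty,T]$,
\[
\bigg|\int_J\bar g(t-s)(\mu^N-\mu)(ds)\bigg|\le2C_B\ep+d^N\sum_{i=1}^p|c_i| .
\]
Since $\ep$ is arbitrary, the claim follows from (i).
\end{proof}

\begin{prop}\label{prop-A}
For every $T>0$, the sequences $\sup_{t\le T}|\bar A^N(t)-\bar A(t)|$ and $\sup_{t\le T}|\bar S^N(t)-\bar S(t)|$ are negligible.
\end{prop}

\begin{proof}
Write $\bar\mfF^N(t)=Y^N_\lambda(t,(-\infty,0])+Y^N_\lambda(t,(0,\infty))$. Apply Lemma \ref{lem-Y}(ii) with $T=0$ to the first term, and Lemma \ref{lem-Y}(i) to the second. This shows that
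\[
\rho^N:=\sup_{t\ge0}|\bar\mfF^N(t)-\mfF_{\bar A^N}(t)|
\]
is negligible. With $L^N(t)=\int_0^t\bar\mfF^N(s)ds$, we deduce from \eqref{eq-Lip} that
\begin{equation}\label{eq-LN}
|L^N(t)-L_{\bar A}(t)|\le t\rho^N+\lambda^*\int_0^t|\bar A^N(s)-\bar A(s)|ds .
\end{equation}

Next, let $M^N(t)=\bar A^N(t)-\int_0^t\bar\Upsilon^N(s)ds$ and $M^N_*=\sup_{t\ge0}|M^N(t)|$. Take the filtration generated by the initial data, all the infectivity functions, and the Poisson measures up to the current time. For $x\in\mathtt I_k$, the process $mM^N(\cdot,x)$ is a compensated Poisson integral. It is thus a martingale, with second moment $\E[A^N_k(t)]\le C_Bm$. Doob's inequality gives $\E[M^N_*(x)]\le2\sqrt{C_B/m}$, so $M^N_*$ is negligible.

For fixed $x$, the function $\Lambda(t)=H^NL^N(t)$ is nondecreasing and absolutely continuous, and \eqref{eq-model} gives $\bar\Upsilon^N(t)dt=\bar S^N(t)\,d\Lambda(t)$. Hence $y=\bar S^N+M^N$ satisfies the linear equation $dy=-(y-M^N)d\Lambda$ with $y(0)=\bar S^N(0)$. Its solution is
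\[
y(t)=\bar S^N(0)e^{-\Lambda(t)}+\int_0^tM^N(s)e^{\Lambda(s)-\Lambda(t)}d\Lambda(s).
\]
The last integral is at most $M^N_*$ in absolute value. Since $\bar A^N=\bar S^N(0)-y+M^N$, we obtain
\begin{equation}\label{eq-AN}
\Big|\bar A^N(t)-\bar S^N(0)\big(1-e^{-H^NL^N(t)}\big)\Big|\le2M^N_* .
\end{equation}

We compare \eqref{eq-AN} with $\bar A=\Phi(\bar A)$. As $u\mapsto e^{-u}$ is $1$-Lipschitz on $\R_+$,
\[
|\bar A^N(t)-\bar A(t)|\le2M^N_*+|\bar S^N(0)-\bar S(0)|+C_B\big|(H^N-H)L_{\bar A}(t)\big|+C_B\big|H^N\big(L^N(t)-L_{\bar A}(t)\big)\big| .
\]
For fixed $t$, the first three terms on the right are negligible; for the third, use \eqref{eq-H} with the bounded deterministic function $L_{\bar A}(t)$. Let $e_N(t)=\E\|\bar A^N(t)-\bar A(t)\|_1$, which is at most $C_B$. By \eqref{eq-H} and \eqref{eq-LN}, for each $t$,
\[
e_N(t)\le o(1)+C_BC_H\lambda^*\int_0^te_N(s)ds .
\]
By Fatou's lemma, the bounded function $e=\limsup_Ne_N$ satisfies $e(t)\le C_BC_H\lambda^*\int_0^te(s)ds$. Gronwall's lemma gives $e\equiv0$. Lemma \ref{lem-polya} makes the convergence of $\bar A^N$ uniform on $[0,T]$, and the convergence of $\bar S^N=\bar S^N(0)-\bar A^N$ follows.
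\end{proof}

\section{Proof of the Convergence of $\bar\mfF^N(t,x)$ and $\bar\sI^N(t,a,x)$}\label{sec-rest}

No further estimate is needed. By \eqref{eq-model} and \eqref{eq-sIN},
\[
\bar\mfF^N(t)=Y^N_\lambda(t,(-\infty,t]),\qquad \bar\sI^N(t,a)=Y^N_\chi(t,J_{t,a}).
\]
By \eqref{eq-F}, \eqref{eq-I} and the definition of $\mu$,
\begin{equation}\label{eq-rep}
\bar\mfF(t)=Y_\lambda(t,(-\infty,t]),\qquad \bar\sI(t,a)=Y_\chi(t,J_{t,a}).
\end{equation}
For $t\le T$, all these intervals lie in $(-\infty,T]$. Proposition \ref{prop-A} allows us to apply Lemma \ref{lem-Y}(ii), which shows that
\[
\sup_{t\le T}|\bar\mfF^N(t)-\bar\mfF(t)|\qquad\text{and}\qquad\sup_{t\le T,\ a\in[0,\infty]}|\bar\sI^N(t,a)-\bar\sI(t,a)|
\]
are negligible.

\begin{proof}[Completing the proof of Theorem \ref{thm}]
Existence and uniqueness are in Lemma \ref{lem-limit}. The convergence of $\bar I^N$ is the case $a=\infty$ above. Adding \eqref{eq-S}, \eqref{eq-R} and \eqref{eq-I} with $a=\infty$ gives $\bar R=\bar B-\bar S-\bar I$. Since $\bar R^N=\bar B^N-\bar S^N-\bar I^N$, the convergence of $\bar R^N$ follows, and \eqref{eq-conv} is proved.

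Fix $x$. The functions $\bar\lambda$ and $\bar\chi$ are uniform limits of step functions, so they have at most countably many discontinuities. Thus, when $(t_n,a_n)\to(t,a)$, the integrands that define \eqref{eq-rep} converge outside a countable set of values of $s$. As $\mu(\cdot,x)$ is finite and has no atoms, dominated convergence shows that $\bar\mfF$, $\bar\sI$ and $\bar I$ are continuous. The function $\bar S$ is continuous by \eqref{eq-S}, and hence so is $\bar R$.

Finally, $\bar\Upsilon(\cdot,x)$ is continuous, by \eqref{eq-U} and dominated convergence. For $0\le a<t$, formula \eqref{eq-I} reads $\bar\sI(t,a,x)=\int_0^aF^c(u)\bar\Upsilon(t-u,x)du$. Since $F^c$ is right-continuous, this gives \eqref{eq-bdry}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} J.~R. Blum. On the convergence of empiric distribution functions. \emph{Ann. Math. Statist.}, 26:527--529, 1955.

\bibitem{DH} J.~DeHardt. Generalizations of the Glivenko--Cantelli theorem. \emph{Ann. Math. Statist.}, 42:2050--2055, 1971.

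\bibitem{D} O.~Diekmann. Thresholds and travelling waves for the geographical spread of infection. \emph{J. Math. Biol.}, 6:109--130, 1978.

\bibitem{DIKR} K.~Dutta, O.~Izyumtseva, W.~R. KhudaBukhsh, and G.~A. Rempa{\l}a. Coloured epidemic models: functional law of large numbers and propagation of chaos. arXiv:2609.13416, 2026.

\bibitem{FPP1} R.~Forien, G.~Pang, and \'E.~Pardoux. Epidemic models with varying infectivity. arXiv:2006.15377, 2020.

\bibitem{FPP2} R.~Forien, G.~Pang, and \'E.~Pardoux. Multi-patch multi-group epidemic model with varying infectivity. arXiv:2111.06231, 2021.

\bibitem{IKGR} O.~Izyumtseva, W.~R. KhudaBukhsh, M.~G.~M. Gomes, and G.~A. Rempa{\l}a. From individual-based stochastic epidemics to heterogeneous SIR equations. arXiv:2608.22122, 2026.

\bibitem{KP} A.~Kanga and \'E.~Pardoux. Spatial SIR epidemic model with varying infectivity in an unbounded domain: law of large numbers. arXiv:2511.12350, 2025.

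\bibitem{KM} W.~O. Kermack and A.~G. McKendrick. A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{KrP} E.~V. Krichagina and A.~A. Puhalskii. A heavy-traffic analysis of a closed queueing system with a $GI/\infty$ service center. \emph{Queueing Systems}, 25:235--280, 1997.

\bibitem{PP1} G.~Pang and \'E.~Pardoux. Functional law of large numbers and PDEs for epidemic models with infection-age dependent infectivity. arXiv:2106.03758, 2021.

\bibitem{PP} G.~Pang and \'E.~Pardoux. Spatially dense stochastic epidemic models with infection-age dependent infectivity. arXiv:2304.05211, 2023 (revised version).

\bibitem{PPV} G.~Pang, \'E.~Pardoux, and A.~Velleret. Stochastic heterogeneous SIR model with infection-age dependent infectivity on large random graphs. arXiv:2502.04225, 2025.

\bibitem{Rao} R.~Ranga Rao. The law of large numbers for $D[0,1]$-valued random variables. \emph{Theory Probab. Appl.}, 8:70--74, 1963.

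\bibitem{Se} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem{T} H.~R. Thieme. A model for the spatial spread of an epidemic. \emph{J. Math. Biol.}, 4:337--351, 1977.

\end{thebibliography}

\end{document}
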